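\documentclass[a4paper]{amsart}

\usepackage[mathcal]{euscript}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\lto{\longrightarrow}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\str{\mathcal{O}}
\def\sfA{\mathsf{A}}
\def\sfD{\mathsf{D}}
\def\sfL{\mathsf{L}}
\def\sfT{\mathsf{T}}
\def\mcV{\mathcal{V}}
\def\mcX{\mathcal{X}}
\def\eps{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Modu}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title{Cohomological localizations via the Euler sequence}
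\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Krause and Stevenson's classification of the cohomological localizing subcategories of the derived category of the projective line over a field. The Euler sequence takes the place of the structure theory of pure-injective Kronecker modules. A separate example shows that not every localizing subcategory is cohomological.
\end{abstract}

\maketitle

\section{Introduction}

On the projective line a localizing subcategory need not be stable under twisting. This is the only obstacle to classifying such subcategories by their supports, as Neeman did for noetherian affine schemes \cite{Ne1992}. The point of this note is that for kernels of cohomological functors the Euler sequence removes the obstacle.

We begin with the existing results. Over any field $k$, the category $\sfD(\QCoh\PP^1_k)$ has two familiar families of localizing subcategories: the tensor ideals, which correspond to sets of points \cite{AJS}, and the subcategories generated by one twisting sheaf $\str(i)$. Krause and Stevenson proved that these are exactly the cohomological localizing subcategories \cite[Section~4.4]{KS}.

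Their proof first writes a cohomological subcategory as the left perpendicular of a collection of pure-injective objects. It then passes to the Kronecker algebra and imports two substantial facts from \cite[Theorem~8.58]{JL}, namely the absence of superdecomposable pure-injective modules and the list of the indecomposable ones. Finally, the perpendicular category of each object on that list is computed. The closest later work we know is that of Angeleri H\"ugel and Sentieri \cite[Theorem~C]{AS}, which covers all tame hereditary algebras and also relies on the structure of the pure-injectives. For recent work on large modules over these algebras see \cite{AHK}.

Our proof involves no pure-injective objects and no representation theory. It rests on one observation (Lemma~\ref{lem:euler}): unless a suspended twisting sheaf is a direct summand of $X$, the triangle
\[X(-1)\lto X\oplus X\lto X(1)\lto\Sigma X(-1)\]
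is pure. The functors in question turn a pure triangle into a short exact sequence, so when they kill the middle term they kill both ends. Hence a cohomological subcategory either contains a twisting sheaf or is stable under twisting, and both cases are easy. This gives the full classification, Theorem~\ref{thm:main}. Besides textbook facts about $\PP^1$ we quote one formal property of compactly generated categories, which is also the starting point in \cite{KS}. In particular, the classification of tensor ideals is proved along the way.

The observation has a model in modular representation theory. The Euler sequence is almost split, and Auslander--Carlson \cite[Theorem~3.6]{AC} and Benson--Carlson \cite[Proposition~2.15]{BC} determined when the almost split sequence of the trivial module splits after tensoring with a finite dimensional module. Lemma~\ref{lem:euler} is an analogue for large objects, with `pure' in place of `split'.

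The last section is not needed for the classification. It exhibits a localizing subcategory that is not cohomological; the existence of one is left open in \cite{KS} and \cite{AS}.

\section{Preliminaries}

Here we fix notation and state the results that will be used without proof.

\subsection{Cohomological localizations and purity}

Let $\sfT$ be a compactly generated triangulated category with subcategory of compact objects $\sfT^c$. We put $\Hom^*(X,Y)=\bigoplus_{n\in\ZZ}\Hom(X,\Sigma^nY)$. A \emph{localizing} subcategory is a full triangulated subcategory closed under coproducts; it is then also closed under direct summands. The smallest one containing a class $\mcX$ is written $\Loc(\mcX)$.

\begin{defn}\label{defn:cohom}
A localizing subcategory is \emph{cohomological} if it has the form
\[\{X\in\sfT\mid H(\Sigma^nX)=0\text{ for all }n\in\ZZ\},\]
where $H\colon\sfT\to\sfA$ preserves coproducts and takes triangles to long exact sequences, and $\sfA$ is a cocomplete abelian category with exact filtered colimits.
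\end{defn}

A morphism $X\to Y$ is \emph{phantom} if its composite with every morphism $C\to X$ from a compact object is zero. A triangle is \emph{pure} if its third morphism is phantom. By \cite[Proposition~2.3]{Kr}, every functor $H$ as in the definition factors as the restricted Yoneda functor $X\mapsto\Hom(-,X)|_{\sfT^c}$ followed by an exact functor $\Modu\sfT^c\to\sfA$. We need only the following immediate consequence:
\begin{equation}\label{eq:phantom}
H(\Sigma^n\phi)=0\quad\text{for every phantom morphism $\phi$ and all $n\in\ZZ$.}
\end{equation}

\subsection{The projective line}

From now on $\PP^1$ is the projective line over an arbitrary field $k$, with homogeneous coordinates $s,t$ and generic point $\eta$, and
\[\sfT=\sfD(\QCoh\PP^1).\]
Tensor products are derived, and $X(i)=X\otimes\str(i)$. The residue field $k(x)$ of a point $x$ is viewed as a sheaf by direct image along $\Spec k(x)\to\PP^1$, and $\supp X=\{x\in\PP^1\mid X\otimes k(x)\neq0\}$. The following facts are standard.

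\begin{itemize}
\item[(P1)] The category $\QCoh\PP^1$ is locally noetherian and hereditary. The sheaves $\str(i)$, $i\in\ZZ$, generate $\sfT$, and the compact objects are the bounded complexes of coherent sheaves; see \cite{Ne1996}.
\item[(P2)] Each compact object is a finite direct sum of suspensions of twisting sheaves and of coherent sheaves supported at one closed point. This follows from (P1) and the splitting of vector bundles \cite{Gr,HM}.
\item[(P3)] We have $\Hom^*(\str(i),\str(i))=k$ and $\Hom^*(\str(i+1),\str(i))=0$.
\item[(P4)] We have $\supp k(x)=\{x\}$. By the projection formula, $X\otimes k(x)$ is a coproduct of suspensions of $k(x)$ for every $X\in\sfT$.
\end{itemize}

Tensoring the Euler sequence $0\to\str(-1)\to\str\oplus\str\to\str(1)\to0$ with an object $X$ gives a triangle
\begin{equation}\label{eq:euler}
X(-1)\xrightarrow{\ (s,t)\ }X\oplus X\lto X(1)\xrightarrow{\ \eps_X\ }\Sigma X(-1),
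\end{equation}
natural in $X$. Letting $X$ run through the twisting sheaves, we see that any two consecutive ones generate all the others, and hence generate $\sfT$.

\section{Cohomological localizations for the projective line}

We first treat the two known families. Nothing in these two subsections is new, but the proofs are short and we include them. We then prove the lemma on the Euler triangle and deduce the classification.

\subsection{Twisting sheaves}

The next lemma is a form of Beilinson's decomposition \cite{Be}.

\begin{lem}\label{lem:beilinson}
Let $X\in\sfT$ and $i\in\ZZ$.
\begin{enumerate}
\item The following are equivalent: \textup{(a)} $X$ is a coproduct of suspensions of $\str(i)$; \textup{(b)} $X\in\Loc(\str(i))$; \textup{(c)} $\Hom^*(\str(i+1),X)=0$.
\item There is a triangle $X'\to X\to X''\to\Sigma X'$ with $X'\in\Loc(\str(i))$ and $X''\in\Loc(\str(i-1))$.
\end{enumerate}
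\end{lem}
\begin{proof}
A homogeneous basis of $\Hom^*(\str(i),X)$ defines a morphism $e\colon X'\to X$ from a coproduct of suspensions of $\str(i)$. By (P3) and compactness, $\Hom^*(\str(i),e)$ is bijective, and (a)$\Rightarrow$(b)$\Rightarrow$(c). If (c) holds then $\Hom^*(\str(i+1),e)$ is bijective too, its source and target being zero. As $\str(i)$ and $\str(i+1)$ generate $\sfT$, the morphism $e$ is then invertible. This proves (1).

For arbitrary $X$ the cone $X''$ of $e$ satisfies $\Hom^*(\str(i),X'')=0$, so (2) follows from (1).
\end{proof}

\begin{cor}\label{cor:twist}
The subcategories $\Loc(\str(i))$ are cohomological and pairwise distinct, and none is a tensor ideal. The only other localizing subcategories comparable with $\Loc(\str(i))$ are $0$ and $\sfT$.
\end{cor}
\begin{proof}
Condition (c) shows that $\Loc(\str(i))$ is cohomological. Condition (a) shows that it contains no other twisting sheaf, and that each of its non-zero objects generates it. It remains to consider a localizing subcategory $\sfL\supsetneq\Loc(\str(i))$. Take $X\in\sfL$ outside $\Loc(\str(i))$. The object $X''$ from the lemma is non-zero and lies in $\sfL$. So $\sfL$ contains $\str(i-1)$ as well as $\str(i)$, and $\sfL=\sfT$.
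\end{proof}

\subsection{Ideals}

For $\mcV\subseteq\PP^1$ consider the localizing tensor ideal
\[\Gamma_\mcV\sfT=\{X\in\sfT\mid\supp X\subseteq\mcV\}.\]
It is cohomological: let $H(X)$ be the zeroth cohomology sheaf of $\bigoplus_{x\notin\mcV}X\otimes k(x)$. It contains $k(x)$ exactly when $x\in\mcV$, so $\mcV\mapsto\Gamma_\mcV\sfT$ preserves and reflects inclusions. The following is the case of \cite{Ne1992,AJS} that we need.

\begin{lem}\label{lem:ideal}
Let $\sfL$ be a localizing subcategory with $X(\pm1)\in\sfL$ for all $X\in\sfL$. Then $\sfL=\Gamma_\mcV\sfT$, where $\mcV=\{x\mid k(x)\in\sfL\}$.
\end{lem}
\begin{proof}
Since the twisting sheaves generate $\sfT$, the subcategory $\sfL$ is a tensor ideal. So if $X\in\sfL$ and $x\in\supp X$, then $k(x)\in\sfL$ by (P4). Thus $\sfL\subseteq\Gamma_\mcV\sfT$.

For the converse, note that $k(\eta)/\str$ is the direct sum, over the closed points $x$, of the sheaves $\bigcup_n\str(nx)/\str$. Each $\str(nx)/\str$ is a finite extension of copies of $k(x)$, and the union of a chain $F_0\subseteq F_1\subseteq\cdots$ is the cone of an endomorphism of $\bigoplus_nF_n$. Hence $\str\in\Loc(k(x)\mid x\in\PP^1)$. Tensoring with any $X$ and using (P4) gives $X\in\Loc(k(x)\mid x\in\supp X)$. Thus $\Gamma_\mcV\sfT\subseteq\sfL$.
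\end{proof}

\subsection{Classifying cohomological localizations}

We come to the main step.

\begin{lem}\label{lem:euler}
If no suspension of a twisting sheaf is a direct summand of $X\in\sfT$, then $\eps_X$ is phantom.
\end{lem}
\begin{proof}
Every morphism from a compact object to $X(1)$ has the form $f(1)$ for some $f\colon C\to X$ with $C$ compact. By naturality
\[\eps_X\circ f(1)=\Sigma f(-1)\circ\eps_C,\]
and we must show that this morphism is zero. By (P2) there are two cases.

Suppose $C$ is a suspension of a sheaf supported at a closed point. One of $s,t$ does not vanish at this point, and so gives an isomorphism $C(-1)\to C$. Then the triangle \eqref{eq:euler} for $C$ splits, and $\eps_C=0$.

Suppose $C=\Sigma^n\str(i-1)$, and take $X'\to X\to X''$ as in Lemma~\ref{lem:beilinson}(2). The object $X''$ is a coproduct of suspensions of $C$, so by (P3) and compactness any non-zero morphism $C\to X''$ has an invertible component. As $f$ is not a split monomorphism, the composite $C\to X\to X''$ is zero, and $f$ factors through $X'$. Hence $\Sigma f(-1)\circ\eps_C$ factors through a morphism
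\[\Sigma^n\str(i)=C(1)\lto\Sigma X'(-1).\]
The target lies in $\Loc(\str(i-1))$, so this morphism is zero by Lemma~\ref{lem:beilinson}(1).
\end{proof}

As in \cite{KS}, let $2^{\PP^1}\amalg\ZZ$ be the lattice obtained from the powerset of $\PP^1$ by adding one element for each integer. Each new element lies strictly between $\varnothing$ and $\PP^1$ and is comparable with nothing else.

\begin{thm}[Krause--Stevenson]\label{thm:main}
The assignments $\mcV\mapsto\Gamma_\mcV\sfT$ and $i\mapsto\Loc(\str(i))$ define a lattice isomorphism
\[2^{\PP^1}\amalg\ZZ\xrightarrow{\ \sim\ }\{\text{cohomological localizing subcategories of }\sfD(\QCoh\PP^1)\}.\]
Thus a localizing subcategory is cohomological if and only if it is a tensor ideal or one of the $\Loc(\str(i))$.
\end{thm}
\begin{proof}
By the previous two subsections the map is well defined and is an embedding of posets, and the $\Gamma_\mcV\sfT$ are all the localizing tensor ideals. So it suffices to prove surjectivity. Let $\sfL$ be given by a functor $H$ as in Definition~\ref{defn:cohom}.

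If $\sfL$ contains some $\str(i)$, then it is $\Loc(\str(i))$ or $\sfT=\Gamma_{\PP^1}\sfT$ by Corollary~\ref{cor:twist}. Otherwise Lemma~\ref{lem:euler} applies to every $X\in\sfL$. By \eqref{eq:phantom}, the triangle \eqref{eq:euler} then yields exact sequences
\[0\lto H(\Sigma^nX(-1))\lto H(\Sigma^nX)\oplus H(\Sigma^nX)\lto H(\Sigma^nX(1))\lto0\]
for all $n\in\ZZ$. The middle terms vanish, so $X(\pm1)\in\sfL$. By Lemma~\ref{lem:ideal} we have $\sfL=\Gamma_\mcV\sfT$ for some $\mcV$.
\end{proof}

\section{Exotic localizations}

We close by showing that the word `cohomological' cannot be removed from the theorem.

\subsection{A large brick}

Choose distinct closed points $x_1,x_2,\dots$ and set
\[B=\bigcup_{n\geq0}\str(x_1+\dots+x_n)\subseteq k(\eta).\]
This is a sheaf version of the bricks that Ringel constructed over the Kronecker algebra \cite{Ri}. Angeleri H\"ugel and Sentieri proposed looking for exotic subcategories in the left perpendicular categories of those bricks \cite[Section~8]{AS}. We consider $\Loc(B)$ instead.

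The sheaf $B$ is not coherent, and $B/\str$ is torsion. Every stalk of $B$ is free of rank one, so $\supp B=\PP^1$. An endomorphism of $B$ is multiplication by a rational function which preserves each stalk and therefore has no poles. Hence $\End(B)=k$, and in particular $\Hom(B,\str)=0$. Moreover,
\begin{equation}\label{eq:brick}
\Hom(B,B^{(I)})=k^{(I)}
\end{equation}
for every set $I$, because the components of a morphism are scalars and almost all of them vanish on the coherent subsheaf $\str$.

\subsection{The subcategory it generates}

We use a transfinite iteration of universal extensions, in the manner of Eklof and Trlifaj \cite{ET}.

\begin{lem}\label{lem:perp}
There is a non-zero quasi-coherent sheaf $Y$ with $\Hom^*(B,Y)=0$.
\end{lem}
\begin{proof}
Define a chain of sheaves $(Y_\alpha)_{\alpha\leq\omega_1}$ by starting with $Y_0=\str$ and taking unions at limit ordinals. Given $Y_\alpha$, a basis $I$ of $\Ext^1(B,Y_\alpha)$ determines an extension
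\[0\lto Y_\alpha\lto Y_{\alpha+1}\lto B^{(I)}\lto0\]
whose connecting map $\Hom(B,B^{(I)})\to\Ext^1(B,Y_\alpha)$ is bijective by \eqref{eq:brick}. Thus $\Hom(B,Y_{\alpha+1})=\Hom(B,Y_\alpha)$, and the map $\Ext^1(B,Y_\alpha)\to\Ext^1(B,Y_{\alpha+1})$ is zero. Put $Y=Y_{\omega_1}$.

If $\lambda$ is a limit ordinal, a morphism $B\to Y_\lambda$ sends $\str$ into some $Y_\alpha$ with $\alpha<\lambda$. It then sends all of $B$ into $Y_\alpha$, since $B/\str$ is torsion and $Y_\lambda/Y_\alpha$ is torsion-free. By induction $\Hom(B,Y)=0$.

Now let $0\to Y\to E\to B\to0$ be exact. Choose coherent subsheaves $E_0\subseteq E_1\subseteq\cdots$ of $E$ whose union $E'$ maps onto $B$. Each $E_n\cap Y$ is coherent, so $E'\cap Y\subseteq Y_\alpha$ for some $\alpha<\omega_1$. The class of the extension therefore comes from $\Ext^1(B,Y_\alpha)$, and so it is zero. The higher extension groups vanish by (P1).
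\end{proof}

\begin{prop}
The localizing subcategory $\Loc(B)$ is not cohomological.
\end{prop}
\begin{proof}
The sheaf $Y$ of Lemma~\ref{lem:perp} does not lie in $\Loc(B)$, so $\Loc(B)\neq\sfT$. As $\supp B=\PP^1$, it follows that $\Loc(B)$ is none of the $\Gamma_\mcV\sfT$. A non-coherent sheaf of rank one is not a coproduct of suspensions of $\str(i)$, so $\Loc(B)$ is none of the $\Loc(\str(i))$ either. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
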